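\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.5cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\parrafo}[1]{\medskip\noindent\emph{#1}\;\;}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sN}{\mathsf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dr}{^{\mathrm{dr}}}
\newcommand{\id}{\mathrm{id}}

\title{\textsc{Green--Kubo formula and diffusive limits\\ for Box-Ball Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Box-Ball System beyond the Euler scale. The equilibrium states are the continuous zig-zag walks with Poisson slot decomposition, introduced by Armend\'ariz, Blanc, Ferrari and Gabrielli, and their lattice analogues, which include the Bernoulli measures of density less than one half.

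For every polynomially bounded function of the soliton size, we show that the total current integrated up to time $t$ has variance $\mathfrak Dt^2+\mathfrak Lt+O(t^{3/4})$ per unit length. We compute both coefficients. They are the Drude weight and the Onsager coefficient predicted by generalized hydrodynamics. This proves the diffusion formula of De Nardis, Bernard and Doyon in a system with a continuum of quasi-particles and size dependent scattering.

On the lattice we also find the limit on the diffusive scale. Each normal mode is rigidly translated by a Brownian motion, as conjectured by Olla, Sasada and Suda, and these motions form an explicit Gaussian field. The same holds for a macroscopic profile of one mode, so the hydrodynamic limit on this scale is random.
\end{abstract}

\tableofcontents

\section{Introduction}

The Box-Ball System (BBS) of Takahashi and Satsuma \cite{TS} is one of the few integrable many-body systems whose large scale behavior can be derived from the dynamics. On the Euler scale it follows generalized hydrodynamics \cite{FNRW,CS,KMP1}. The next order is diffusive. De Nardis, Bernard and Doyon \cite{DBD1,DBD2} predicted a formula for the diffusion (Onsager) matrix of any integrable system in terms of its two-body scattering shift. To our knowledge, exact microscopic results on this matrix were limited to hard rods \cite{Sp,BS}, where the shift does not depend on the velocities, and to automata with finitely many types of particles, such as \cite{KMPV}.

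Armend\'ariz, Blanc, Ferrari and Gabrielli \cite{ABFG} extended the slot decomposition of \cite{FNRW} to continuous walks. A soliton becomes a point $(u,\ell)$, where $\ell$ is its size, and natural random walks become Poisson processes with intensity $du\,q(\ell)d\ell$. The dynamics is Pitman's transformation \cite{CKST}. Solitons have a continuum of sizes, and two of them scatter with shift $2(\ell\wedge m)$.

In this paper we prove the predicted formula for these states and for their lattice analogues. A function $f$ of the size defines a conserved charge. Its total current, integrated up to time $t$, is the sum of the soliton displacements weighted by $f$. Theorem~\ref{GK} states that the variance of this sum per unit length is $\mathfrak D_ft^2+\mathfrak L_ft+O(t^{3/4})$, with
\begin{align}
\mathfrak D_f&=\int\bigl(v(\ell)f\dr(\ell)\bigr)^2\chi(d\ell),\label{drude}\\
\mathfrak L_f&=\frac12\iint|v(\ell)-v(m)|\,\bigl(2G(\ell,m)\bigr)^2\Bigl(\frac{f\dr(\ell)}{w(\ell)}-\frac{f\dr(m)}{w(m)}\Bigr)^2\chi(d\ell)\chi(dm).\label{onsager}
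\end{align}
Here $w$ is the slot density, $v$ the effective velocity, $\chi$ the susceptibility, $f\dr$ the dressed charge and $2G$ the dressed shift. They are defined in Subsection~\ref{sdress}, where $G$ is the Green function of $-\partial^2+2q$. Formula \eqref{drude} is the Drude weight predicted in \cite{DS}, and in \cite{KMP2} for the lattice BBS. Formula \eqref{onsager} is that of \cite{DBD1,DBD2}.

We then consider the lattice system at distances $n$ and times $n^2$. Olla, Sasada and Suda \cite{OSS} proved that a tagged $k$-soliton converges to a Brownian motion $B_k$. They conjectured that the fluctuation field is rigidly translated by $B_k$, and asked for the joint law of the $B_k$. Theorem~\ref{diff} proves the conjecture for the normal modes, gives the joint law, and covers macroscopic perturbations of one mode.

Our approach is to reveal the solitons in decreasing order of size. The total displacement is a sum over the pairs of solitons that cross. Up to boundary terms it equals a single stochastic integral in the size variable, whose integrand is the current across a tagged slot (Proposition~\ref{rep}). That current is in turn close to a stochastic integral. Two applications of the isometry give the double integral \eqref{onsager}.

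We mention the earlier ideas that we use and the closest results. The linearization in Section~\ref{sdet} is the continuous form of the 10-elimination \cite{MIT,KNTW}; for the lattice slot decomposition it is due to \cite{FNRW}. The functions $s$ and $w$ below appear in \cite{FNRW}. An orthogonal decomposition along the sizes is used in \cite{OSS} for one tagged soliton. Equation \eqref{bethe} is an exact instance of the classical Bethe equations of \cite{DHY}. The physical explanation of diffusion by quadratic fluctuations is in \cite{GHKV,MDY}. Rigid diffusive translation was proved for hard rods by Ferrari and Olla \cite{FO}. For the Toda lattice, Aggarwal and Nicoletti obtained the Euler scale fluctuations and the hydrodynamic limit \cite{AN1,AN2}; the Onsager matrix lies one order further. Out of equilibrium, long range correlations are expected to modify the diffusive correction \cite{HBDD}, and we do not treat that problem for general profiles.

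The article is organized as follows. Section~\ref{sdet} is deterministic and describes the motion of solitons and records. Section~\ref{srand} introduces the measures. In Section~\ref{sGK} we prove the Green--Kubo formula, and in Section~\ref{sdiff} we take the diffusive limit. The Appendix contains two estimates on boundary terms.

\section{Soliton positions and linear dynamics}\label{sdet}

\subsection{Finite configurations}

\parrafo{Walks.} A walk $\xi$ is a continuous function with slopes $\pm1$ and locally finitely many changes of slope. Intervals of slope $1$ are filled with balls. One time step is
\[
T\xi(x):=2\min_{z\le x}\xi(z)-\xi(x).
\]
\emph{Record $y$} is the first point where $\xi$ equals $-y$.

A finite walk equals $-x$ near $-\infty$ and is given by a list $z_1\le\dots\le z_{2n}$. The slope is $1$ on the intervals $(z_{2i-1},z_{2i})$ and $-1$ elsewhere. The even entries are the \emph{peaks}. Repeated entries are allowed, although a double point is not visible in the walk. With $z_{2n+1}=\infty$, the list $z'=Tz$ is
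\begin{equation}\label{toda}
z'_{2i-1}=z_{2i},\qquad z'_{2i}=\min\{z_{2i+1},\,z_{2i}+\zeta_i\},
\end{equation}
where $\zeta_i=\sum_{j\le i}(z_{2j}-z_{2j-1})-\sum_{j<i}(z'_{2j}-z'_{2j-1})$ is the carrier load at the $i$-th peak.

\parrafo{From points to walks.} We use three operations on lists. The insertion $P_u$ adds a double point at $u$, and so adds one peak at $u$. The dilation $I_\delta$ sends $z_j$ to $z_j+(j-1)\delta$. The translation $S_\delta$ adds $\delta$ to all entries.

Let $\sN$ be a finite multiset of points $\gamma=(u_\gamma,\ell_\gamma)\in\RR\times(0,\infty)$, called solitons. We define lists $z^m$ by letting the level $m$ decrease to $0$. The list is empty above the largest size. When $m$ reaches $\ell_\gamma$ we apply $P_{u_\gamma}$. When $m$ decreases by $\delta$ between consecutive sizes we apply $I_\delta$. Let $\xi[\sN]$ be the walk of $z^0$.

The walk of $z^m$ is obtained from $\xi[\sN]$ by erasing the solitons of size at most $m$ and the caps of height $m$ of the others. So its space coordinate is the $m$-slot distance of \cite{ABFG}, and $\xi[\sN]$ is the walk with slot decomposition $\sN$, with slots counted from the far left.

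\begin{lemma}[Linear dynamics]
Let $\sN_t:=\{(u+t\ell,\ell):(u,\ell)\in\sN\}$. Then $T^t\xi[\sN]=\xi[\sN_t]$ for integers $t\ge0$.
\end{lemma}

\begin{proof}
A dilation increases each $\zeta_i$ by $\delta$, so \eqref{toda} gives $TI_\delta=S_\delta I_\delta T$.

We also have $TP_u=P_uT$. By continuity it suffices to check this when $u$ is not an entry of $z$ or $z'$. If $u\in(z_{2i},z'_{2i})$, then \eqref{toda} splits the pair $(z'_{2i-1},z'_{2i})$ into $(z'_{2i-1},u)$ and $(u,z'_{2i})$. Otherwise $u$ lies on a rising interval or the carrier is empty at $u$, and \eqref{toda} creates the pair $(u,u)$. The other pairs do not change.

These two relations give $z^m[\sN_1]=S_mTz^m[\sN]$ by descending induction on $m$. Take $m=0$ and iterate.
\end{proof}

\parrafo{Peaks and records.} Each soliton $\gamma$ has a peak $b^m_\gamma$ in $z^m$ for $m\le\ell_\gamma$, which starts at $u_\gamma$. In case of a tie the smaller soliton is placed on the left, and identical points are ordered once and for all. Dilations preserve the order of the peaks, which we denote by $\prec$. They move the $i$-th peak by $(2i-1)\delta$. Hence
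\begin{equation}\label{bethe}
b^m_\gamma=u_\gamma+(\ell_\gamma-m)+2\sum_{\gamma'\prec\gamma}(\ell_\gamma\wedge\ell_{\gamma'}-m)^+ .
\end{equation}
Dilations do not change the heights of the minima. They move a record by $2\delta$ for each peak strictly to its left. So the position $r_y(m)$ of record $y$ in $z^m$ satisfies
\begin{equation}\label{rec}
r_y(m)=y+2\sum_\gamma(\ell_\gamma-m)^+\,\one\{u_\gamma<r_y(\ell_\gamma)\}.
\end{equation}
For $m<\ell_\gamma$, the peak $b^m_\gamma$ is strictly to the left of $r_y(m)$ if $u_\gamma<r_y(\ell_\gamma)$, and strictly to the right otherwise.

\subsection{Configurations seen from a record}

From now on slots are counted from record $0$ at time $0$, as in \cite{ABFG}. That is, we replace $u_\gamma$ by $u_\gamma-r_0(\ell_\gamma)$. Let $A_{y,t}(m)$ and $\beta^m_\gamma(t)$ be the positions of record $y$ and of the peak of $\gamma$ in $z^m[\sN_t]$, minus $r_0(m)+mt$. In particular $A_{y,t}(0)$ and $\beta^0_\gamma(t)$ are their actual positions at time $t$. By \eqref{rec},
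\begin{equation}\label{R}
\begin{aligned}
A_{y,t}(m)&=y-mt+2\sum_\gamma(\ell_\gamma-m)^+\sigma_{y,t}(\gamma),\\
\sigma_{y,t}(u,\ell)&:=\one\{u<A_{y,t}(\ell)\}-\one\{u<0\}.
\end{aligned}
\end{equation}
We call any point $(u,m)$ of the half-plane a \emph{slot}. A slot or a soliton is to the left of record $y$ at time $t$ if $u<A_{y,t}(m)$. The region between the curves $A_{y-1,t}$ and $A_{y,t}$ is \emph{cell $y$} at time $t$.

\parrafo{Crossings.} Fix $t$. For $\ell_\gamma>m$ define
\[
c_\gamma(u,m):=\one\{\beta^m_\gamma(0)<u\}-\one\{\beta^m_\gamma(t)<u\}.
\]
This depends only on the solitons larger than $m$. Put $c_{\gamma\gamma'}=-c_{\gamma'\gamma}:=c_\gamma(u_{\gamma'},\ell_{\gamma'})$ if $\ell_\gamma>\ell_{\gamma'}$, and $c_{\gamma\gamma'}=0$ for equal sizes. Then $c_{\gamma\gamma'}$ is the increment of $\one\{\gamma'\prec\gamma\}$ between times $0$ and $t$. By \eqref{bethe},
\begin{equation}\label{disp}
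\int c_\gamma(u,m)\,du=\beta^m_\gamma(t)-\beta^m_\gamma(0)=(\ell_\gamma-m)t+2\sum_{\gamma'}(\ell_\gamma\wedge\ell_{\gamma'}-m)^+c_{\gamma\gamma'}.
\end{equation}

\parrafo{Infinite configurations.} An infinite multiset $\sN$ is \emph{admissible} if, for all integers $y$ and $t\ge0$, equation \eqref{R} has a solution with $\sigma_{y,t}(\gamma)\neq0$ for only finitely many $\gamma$. Descending induction on the size shows that this solution is unique and that $A_{y+1,t}\ge A_{y,t}+1$.

Truncate $\sN$ to the points between $A_{-Y,0}$ and $A_{Y,0}$. For $Y$ large this does not change a given curve $A_{y,t}$. The walk in a cell is built from the points of that cell, so it is also independent of $Y$ for $Y$ large. This defines walks $\xi_t$ and positions $\beta^m_\gamma(t)$ for $\sN$. We have $\xi_{t+1}=T\xi_t$, because to the right of a record $T$ does not depend on the walk to its left. Identity \eqref{disp} remains true. Indeed, a soliton that crosses $\gamma$ has $\sigma\ne0$ for one of the four curves that bound the cells of $\gamma$ at times $0$ and $t$.

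The configuration seen from record $y$ at time $t$ is
\[
\sN^{y,t}:=\{(u-A_{y,t}(\ell),\ell):(u,\ell)\in\sN\}.
\]
By uniqueness, $A_{y+y',t+t'}[\sN]=A_{y,t}[\sN]+A_{y',t'}[\sN^{y,t}]$.

\section{Random distributions of walks}\label{srand}

\subsection{Poisson and lattice measures}

We treat two families together. Each has a mean measure $q$ and a variance measure $\tilde q$ on the sizes.
\begin{itemize}
\item[(P)] $\sN$ is a Poisson process with intensity $du\,q(\ell)d\ell$. We write $q(d\ell)=\tilde q(d\ell)=q(\ell)d\ell$.
\item[(L)] The multiplicities of the points $(i,k)$, with $i\in\ZZ$ and $k\ge1$, are independent geometric variables on $\{0,1,\dots\}$ with means $q_k$. We write $q=\sum q_k\delta_k$ and $\tilde q=\sum q_k(1+q_k)\delta_k$, and $du$ denotes counting measure on $\ZZ$.
\end{itemize}
In case (L) all positions are integers, so \eqref{disp} still holds. We assume throughout that
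\[
\int\ell^p\,q(d\ell)<\infty\qquad\text{for all }p\ge0 .
\]
Family (P) is that of \cite{ABFG} and contains the telegraph process with negative drift. Family (L) is that of Ferrari and Gabrielli \cite{FG}. It contains the Bernoulli and Markov measures with density less than $1/2$, conditioned on a record at the origin.

A random function $g(u,\ell)$ is \emph{predictable} if it is so when the points are revealed in decreasing order of size. Thus $g(u,\ell)$ uses only the points larger than $\ell$. Let
\[
M(g):=\sum_{\gamma\in\sN}g(\gamma)-\iint g\,du\,q(d\ell).
\]
When the right-hand sides below are finite, $M(g)$ is centered and, for $p\ge2$,
\begin{gather}
\EE M(g)^2=\EE\iint g^2\,du\,\tilde q(d\ell),\label{iso}\\
\EE|M(g)|^p\le C_p\,\EE\Bigl(\iint g^2du\,\tilde q(d\ell)\Bigr)^{p/2}+C_p\,\EE\iint|g|^pdu\,\tilde q(d\ell).\label{ros}
\end{gather}
The last bound is Kunita's inequality in case (P) \cite[Theorem 4.4.23]{App} and the Burkholder--Rosenthal inequality in case (L) \cite[Theorem 21.1]{Bur}.

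\subsection{Dressing}\label{sdress}

Define $s$ and $w$ by the Volterra equations
\begin{equation}\label{sw}
s(\ell)=\ell+2\int(\ell-m)^+s(m)\,q(dm),\qquad w(m)=w_\infty+2\int(\ell-m)^+w(\ell)\,q(d\ell),
\end{equation}
with $w_\infty>0$ chosen so that $w(0)=1$. Then $s$ is increasing with linear growth, and $w$ decreases to $w_\infty$. Both solve $g''=2gq$, and their Wronskian $s'w-sw'$ equals $1$. Its value at infinity gives
\begin{equation}\label{wr}
1+2\int s\,dq=1/w_\infty .
\end{equation}
The Green function of $-\partial^2+2q$ with boundary conditions $g(0)=g'(\infty)=0$ is
\[
G(\ell,m):=s(\ell\wedge m)\,w(\ell\vee m).
\]
So for $f$ measurable and polynomially bounded, $f\dr:=f-2\int G(\cdot,m)f(m)q(dm)$ solves
\begin{equation}\label{dress}
f\dr(\ell)+2\int(\ell\wedge m)f\dr(m)\,q(dm)=f(\ell).
\end{equation}
The solution is unique, since the kernel $\ell\wedge m$ is positive definite. Dressing is symmetric in $L^2(q)$. From \eqref{sw}, \eqref{wr} and the resolvent identity,
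\[
1\dr=w,\qquad \id\dr=w_\infty s,\qquad (\cdot\wedge m)\dr=G(\cdot,m).
\]
Finally, set
\[
v:=\frac{\id\dr}{1\dr}=\frac{w_\infty s}{w},\qquad \chi(d\ell):=w(\ell)\,\tilde q(d\ell),\qquad \kappa:=2\int\ell\,w(\ell)v(\ell)\,q(d\ell).
\]
The function $v$ is strictly increasing.

\subsection{Record curves}

For a deterministic function $\psi$ of the size, write
\[
M_{y,t}(\psi):=M(\psi\sigma_{y,t})=\sum_\gamma\psi(\ell_\gamma)\sigma_{y,t}(\gamma)-\int\psi A_{y,t}\,dq .
\]

\begin{lemma}[Records]\label{records}
Almost surely $\sN$ is admissible. For integers $y$ and $t\ge0$, the configuration $\sN^{y,t}$ has the law of $\sN$. With $x_{y,t}:=(y-\kappa t)/w_\infty$,
\begin{equation}\label{sol}
\begin{aligned}
A_{y,t}(0)&=x_{y,t}+2M_{y,t}(s),\\
A_{y,t}(m)&=w(m)\bigl(A_{y,t}(0)-v(m)t\bigr)-2M_{y,t}(G(\cdot,m)).
\end{aligned}
\end{equation}
If $|\psi(\ell)|\le(1+\ell)^r$, then $\|M_{y,t}(\psi)\|_p\le C_{p,r}(1+|y|+t)^{1/2}$ for every $p$. In particular, uniformly in $m$,
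\begin{equation}\label{conc}
\bigl\|A_{y,t}(m)-w(m)(x_{y,t}-v(m)t)\bigr\|_p\le C_p(1+|y|+t)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Start with the curve $A^{(0)}(m)=y-mt$. To obtain $A^{(n+1)}$, take the largest unused points lying between $A^{(n)}$ and the axis $u=0$, and add their terms as in \eqref{R}. These curves are predictable, so $a_n:=\EE|A^{(n)}|$ satisfies
\[
a_{n+1}(m)\le|y|+mt+2\int(\ell-m)^+a_n(\ell)\,q(d\ell).
\]
By Gronwall's inequality, $a_n(m)\le C(|y|+(1+m)t)$ for all $n$. The expected number of points used is at most $\sup_n\int a_n\,dq<\infty$. So the procedure stops, and it solves \eqref{R}.

In case (L), each row of $\sN^{y,t}$ is a row of $\sN$ shifted by an integer determined by the higher rows. So the law is unchanged. In case (P), the shift is predictable and preserves $du$. Hence $\sN^{y,t}$ has the deterministic compensator $du\,q(d\ell)$ and is Poisson.

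Write $A=A_{y,t}$. Subtracting \eqref{R} at $0$ from \eqref{R} at $m$ gives
\[
A(m)+2\int(\ell\wedge m)A(\ell)\,q(d\ell)=A(0)-mt-2M_{y,t}(\cdot\wedge m).
\]
Dressing the right-hand side in the variable $m$ gives the second line of \eqref{sol}. Now let $m\to\infty$. We have $A(m)+mt\to y$, $m-w(m)v(m)\to\kappa$ and $G(\cdot,m)\to w_\infty s$, which gives the first line.

The bound for $p=2$ follows from \eqref{iso} and the bound on $\EE|A|$. Since $G(\cdot,m)\le s$, a bound on $M_{y,t}$ in $L^p$ yields \eqref{conc} in $L^p$. By \eqref{ros}, this yields the bound on $M_{y,t}$ in $L^{2p}$. We conclude by induction.
\end{proof}

We will need one more identity. Let $\psi$ vanish on $[0,m]$ and put
\[
\varphi(\ell)=\psi(\ell)+2\int(\ell\wedge r-m)^+\psi(r)\,q(dr).
\]
For $r>m$, equation \eqref{R} gives
\[
A_{y,t}(r)=A_{y,t}(m)-(r-m)t-2\sum_\gamma(\ell_\gamma\wedge r-m)^+\sigma_{y,t}(\gamma).
\]
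Inserting this in the definition of $M_{y,t}(\psi)$, we get
\begin{equation}\label{star}
\sum_\gamma\varphi(\ell_\gamma)\sigma_{y,t}(\gamma)-A_{y,t}(m)\int\psi\,dq+t\int(r-m)\psi(r)\,q(dr)=M_{y,t}(\psi).
\end{equation}

\section{The Green--Kubo formula}\label{sGK}

Fix a measurable and polynomially bounded $f$, and put $h:=f\dr/w$.

\subsection{The current across a slot}

The current of larger solitons across the slot $(u,m)$ is the predictable function
\[
J_t(u,m):=\sum_{\gamma:\,\ell_\gamma>m}\bigl(f(\ell_\gamma)-f(m)\bigr)\,c_\gamma(u,m).
\]
Define
\begin{gather*}
\psi_m(\ell):=w(\ell)\bigl(h(\ell)-h(m)\bigr)\one\{\ell>m\},\\
j_m:=\int(\ell-m)\psi_m(\ell)\,q(d\ell),\qquad \Lambda_m:=\int\psi_m(\ell)^2\bigl(v(\ell)-v(m)\bigr)\chi(d\ell).
\end{gather*}

\begin{lemma}[Mean and variance of the current]\label{slot}
For $t\ge1$,
\begin{align}
\EE\int_0^{A_{1,0}(m)}\bigl(J_t(u,m)-tj_m\bigr)\,du&=0,\label{m1}\\
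\EE\int_0^{A_{1,0}(m)}\bigl(J_t(u,m)-tj_m\bigr)^2du&=\frac{w(m)}{w_\infty}\,\Lambda_m\,t+O(t^{3/4}).\label{m2}
\end{align}
The implied constant is bounded by a polynomial in $m$.
\end{lemma}

In case (L), $m$ is an integer and intervals of integration are closed on the left and open on the right.

\begin{proof}
All constants in this proof are polynomial in $m$. Subtract \eqref{dress} at $m$ from \eqref{dress} at $\ell>m$, once for $f$ and once for the function $1$. Combining the two equations shows that the function $\varphi$ associated with $\psi_m$ in \eqref{star} is $(f-f(m))\one_{(m,\infty)}$. Let
\[
Z_t(x):=\sum_\gamma\varphi(\ell_\gamma)\bigl(\one\{\beta^m_\gamma(t)<x\}-\one\{u_\gamma<0\}\bigr)-x\int\psi_m\,dq+tj_m ,
\]
where the sum is over $\ell_\gamma>m$. By the definition of $J_t$ and by \eqref{star},
\[
J_t(u,m)-tj_m=Z_0(u)-Z_t(u),\qquad Z_t(A_{y,t}(m))=M_{y,t}(\psi_m),\qquad Z_0(0)=0 .
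\]
The increment of $Z_t$ over $n$ consecutive cells has the law of $M_{n,0}(\psi_m)$. Its oscillation within a cell has all moments, and its law does not depend on $t$ or on the cell. So Lemma~\ref{window} applies to $Z_0$ and $Z_t$.

Choose the record that is typically next to the slot at time $t$, namely $y:=\lfloor(\kappa+w_\infty v(m))t\rfloor$. By \eqref{conc}, in every $L^p$,
\[
A_{y,t}(\ell)=-w(\ell)\bigl(v(\ell)-v(m)\bigr)t+O(t^{1/2}).
\]
In particular $A_{y,t}(m)=O(t^{1/2})$. By \eqref{iso}, the variable $X:=M_{y,t}(\psi_m)$ satisfies
\[
\EE X^2=\int\psi_m^2\,\EE|A_{y,t}|\,d\tilde q=\Lambda_mt+O(t^{1/2}),
\]
and $X=O(t^{1/2})$ in every $L^p$. Let $Y:=\lceil t^{1/2}\rceil$. Lemma~\ref{window}, with $d$ of order $t^{1/2}$, gives
\begin{equation}\label{approx}
\sup_{0\le u\le A_{Y,0}(m)}\bigl|J_t(u,m)-tj_m+X\bigr|=O(t^{1/4})\qquad\text{in every }L^p .
\end{equation}
By stationarity, the left-hand sides of \eqref{m1} and \eqref{m2} are multiplied by $Y$ when $A_{1,0}$ is replaced by $A_{Y,0}$. Also $A_{Y,0}(m)=Yw(m)/w_\infty+O(Y^{1/2})$ in every $L^p$. Now \eqref{m2} follows from \eqref{approx} and H\"older's inequality.

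The same argument shows that the left-hand side $\mu(t)$ of \eqref{m1} is $O(t^{1/2})$. So it suffices to prove that $\mu$ is additive. Let $g(u)$ be the current across $(u,m)$ between times $t$ and $t+t'$, minus $t'j_m$. With all curves evaluated at $m$,
\[
\mu(t+t')-\mu(t)=\EE\int_{A_{0,0}}^{A_{1,0}}g\,du=\EE\Bigl[\int_{A_{0,t}}^{A_{1,t}}g\,du+\int_{A_{1,t}}^{A_{1,0}}g\,du-\int_{A_{0,t}}^{A_{0,0}}g\,du\Bigr].
\]
The three integrals are integrable by Lemma~\ref{local} applied to $\sN^{0,t}$. The first has mean $\mu(t')$, since $\sN^{0,t}$ has the law of $\sN$. The other two have the same law, since $\sN^{1,0}$ has the law of $\sN$.
\end{proof}

\subsection{The total current as a stochastic integral}

The mean current of the charge $f$ is
\[
j:=\int\ell f\dr(\ell)\,q(d\ell)=w_\infty\int sf\,dq .
\]
Write $(\ell-m)^+=\ell-\ell\wedge m$ in the definition of $j_m$, and use \eqref{dress} for $f$ and for $1$. This gives $2j_m=2j-f(m)+w_\infty h(m)$. Hence the following two expressions agree:
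\begin{align}
\Theta(u,m)&:=s(m)\bigl[t(f(m)-2j)+2J_t(u,m)\bigr]\label{th1}\\
&\phantom{:}=t\,v(m)f\dr(m)+2s(m)\bigl[J_t(u,m)-tj_m\bigr].\label{th2}
\end{align}
For an integer $Y\ge1$, let $\mathcal T$ be the set of solitons between records $0$ and $Y$ at time $0$. Define
\[
F_Y:=\sum_{\gamma\in\mathcal T}f(\ell_\gamma)\bigl(\beta^0_\gamma(t)-\beta^0_\gamma(0)\bigr),\qquad M_Y:=M(\Theta\,\sigma_{Y,0}).
\]

\begin{proposition}[Martingale representation]\label{rep}
For every $t$ and $p$, uniformly in $Y$,
\[
\bigl\|F_Y-tjA_{Y,0}(0)-M_Y\bigr\|_p\le C_{t,p},\qquad \|M_Y\|_p\le C_{t,p}\,Y^{1/2}.
\]
\end{proposition}

\begin{proof}
Write $\simeq$ for equality up to terms that involve a crossing between two points lying initially on opposite sides of record $0$ or of record $Y$. By Lemma~\ref{local} such terms are bounded in $L^p$, uniformly in $Y$.

Let $\sum^*$ denote the sum over pairs $\gamma,\gamma'\in\mathcal T$ with sizes $\ell>\ell'$. By \eqref{disp} at $m=0$ and the antisymmetry of $c$,
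\begin{equation}\label{p1}
F_Y\simeq t\sum_{\mathcal T}f(\ell)\ell+\sum\nolimits^*2\ell'\bigl(f(\ell)-f(\ell')\bigr)c_{\gamma\gamma'}.
\end{equation}
By \eqref{th1},
\begin{equation}\label{p2}
\sum_{\gamma\in\mathcal T}\Theta(\gamma)\simeq t\sum_{\mathcal T}s(\ell)\bigl(f(\ell)-2j\bigr)+\sum\nolimits^*2s(\ell')\bigl(f(\ell)-f(\ell')\bigr)c_{\gamma\gamma'}.
\end{equation}

We now compute the compensator. The integral of $c_\gamma(u,m)$ over $0\le u<A_{Y,0}(m)$ equals $\one\{\gamma\in\mathcal T\}$ times \eqref{disp}, unless $\gamma$ crosses an $m$-slot on the other side of record $0$ or $Y$. In that case the error is at most $|\beta^m_\gamma(t)-\beta^m_\gamma(0)|$. Also $A_{Y,0}(m)=Y+2\sum_{\mathcal T}(\ell-m)^+$. Collecting terms,
\begin{align*}
\int_0^{A_{Y,0}(m)}\Theta(u,m)\,du\simeq s(m)\Bigl[\,&tY\bigl(f(m)-2j\bigr)+2t\sum_{\mathcal T}(\ell-m)^+\bigl(f(\ell)-2j\bigr)\\
&+\sum\nolimits^*4(\ell'-m)^+\bigl(f(\ell)-f(\ell')\bigr)c_{\gamma\gamma'}\Bigr].
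\end{align*}
The value $f(m)$ has cancelled from both sums. Integrate against $q(dm)$. By \eqref{wr}, $\int s(f-2j)\,dq=j$. By \eqref{sw}, $2\int(\ell-m)^+s(m)q(dm)=s(\ell)-\ell$. So the compensator is
\begin{equation}\label{p3}
\simeq tYj+t\sum_{\mathcal T}\bigl(s(\ell)-\ell\bigr)\bigl(f(\ell)-2j\bigr)+\sum\nolimits^*2\bigl(s(\ell')-\ell'\bigr)\bigl(f(\ell)-f(\ell')\bigr)c_{\gamma\gamma'}.
\end{equation}
The difference of \eqref{p2} and \eqref{p3} is the right-hand side of \eqref{p1} minus $tj(Y+2\sum_{\mathcal T}\ell)=tjA_{Y,0}(0)$. This is the first claim.

For the second claim we use \eqref{ros}. Each double integral there is a sum of $Y$ identically distributed terms, one for each cell, and these have all moments by Lemma~\ref{local}.
\end{proof}

\begin{theorem}[Green--Kubo formula]\label{GK}
Let $\sN$ be as in {\rm(P)} or {\rm(L)}, where $q$ has all moments finite. Let $f$ be measurable and polynomially bounded. For every integer $t\ge1$ the limit
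\[
V_f(t):=\lim_{L\to\infty}\frac1L\operatorname{Var}\Bigl(\sum_{\gamma:\,0\le\beta^0_\gamma(0)<L}f(\ell_\gamma)\bigl(\beta^0_\gamma(t)-\beta^0_\gamma(0)\bigr)\Bigr)
\]
exists, and
\[
V_f(t)=\mathfrak D_f\,t^2+\mathfrak L_f\,t+O(t^{3/4}),
\]
with $\mathfrak D_f$ and $\mathfrak L_f$ given by \eqref{drude} and \eqref{onsager}. Moreover $\mathfrak L_f>0$ unless $f$ is constant $q$-almost everywhere.
\end{theorem}

\begin{proof}
Fix $t$. Let $Z(L)$ be the sum in the statement minus $tjL$, extended to $L<0$ by additivity. It satisfies the hypotheses of Lemma~\ref{window}, by Proposition~\ref{rep}, Lemma~\ref{local} and stationarity. Take $Y=\lfloor w_\infty L\rfloor$. By \eqref{conc}, $A_{Y,0}(0)=L+O(L^{1/2})$ in every $L^p$. Hence $\|Z(L)-M_Y\|_2\le C_tL^{1/4}$.

By \eqref{iso} and stationarity, $\EE M_Y^2=Y\,\EE M_1^2$. So the limit exists, and
\[
V_f(t)=w_\infty\int\tilde q(dm)\;\EE\int_0^{A_{1,0}(m)}\Theta(u,m)^2\,du .
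\]
Expand the square using \eqref{th2}. The cross term vanishes by \eqref{m1}. Since $\EE A_{1,0}(m)=w(m)/w_\infty$, equation \eqref{m2} gives
\[
V_f(t)=t^2\int(vf\dr)^2\,d\chi+4t\int s(m)^2\Lambda_m\,\chi(dm)+O(t^{3/4}).
\]
For $\ell>m$ we have $s(m)\psi_m(\ell)=G(\ell,m)(h(\ell)-h(m))$. So the coefficient of $t$ is \eqref{onsager}. It vanishes only if $h$ is constant $q$-almost everywhere, and then so is $f$, by \eqref{dress}.
\end{proof}

Covariances between two charges follow by polarization, so the theorem determines the whole Drude and Onsager matrices.

\begin{example}[Telegraph process]\rm
Let the slope jump from $-1$ to $1$ at rate $\lambda_-$, and back at rate $\lambda_+>\lambda_-$. Put $\theta=(\lambda_+-\lambda_-)/2$ and $z=z_0+\theta\ell$, where $\tanh z_0=(\lambda_+-\lambda_-)/(\lambda_++\lambda_-)$. By \cite{ABFG}, $q(\ell)=\theta^2/\sinh^2z$. The bounded solution of $g''=2gq$ is $\coth z$, and the Wronskian gives $v'=w_\infty/w^2$. Hence
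\[
w_\infty=\tanh z_0,\qquad w=w_\infty\coth z,\qquad v=\frac1{w_\infty}\Bigl(\ell-\frac{\tanh z-\tanh z_0}{\theta}\Bigr).
\]
The charge $f(\ell)=\ell$ is the amount of balls, and for it $h=v$. We get $\mathfrak D_f=\int w^3v^4\,dq$ and
\[
\mathfrak L_f=\frac4{w_\infty^2}\iint_{m<\ell}w(m)^3w(\ell)^3\,v(m)^2\bigl(v(\ell)-v(m)\bigr)^3q(dm)\,q(d\ell).
\]
\end{example}

\section{The diffusive scale}\label{sdiff}

In this section we are in case (L). We write $w_k$, $v_k$, $\chi_k$ for the values at $k$, and we consider sizes $k$ with $q_k>0$.

\parrafo{Normal modes.} The $k$-th normal mode is the charge
\[
f_k(\ell):=\one\{\ell=k\}+2q_k(\ell\wedge k),
\]
which satisfies $f_k\dr=\one_{\{k\}}$. By \eqref{dress}, every charge is a superposition $f=\sum_kf\dr(k)f_k$. This includes the number of $k$-solitons. The modes travel at different speeds, so rigid translation of the fluctuations has to be stated for each mode separately. The centered height function of mode $k$ is
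\[
H^k_t(x):=\sum_\gamma f_k(\ell_\gamma)\bigl(\one\{\beta^0_\gamma(t)<x\}-\one\{u_\gamma<0\}\bigr)-q_k(x-kt).
\]

\parrafo{The limiting field.} Let $\mathsf B_m$ and $\mathsf W_m$, $m\ge1$, be independent two-sided standard Brownian motions. Define
\begin{equation}\label{Bk}
B_k(t):=\frac2{w_k}\sum_{m\neq k}G(k,m)\sqrt{\chi_m}\;\mathsf B_m\bigl((v_k-v_m)t\bigr).
\end{equation}
This is a centered Gaussian field in $(k,t)$. Each $B_k$ is a Brownian motion with variance $d_kt$, where
\[
d_k=4w_k^{-2}\sum_mG(k,m)^2\chi_m|v_k-v_m|.
\]

\parrafo{Macroscopic profiles.} Fix $k$ and a continuous, compactly supported function $a\ge-q_k$. In the \emph{perturbed state} the multiplicity of $(i,k)$ is geometric with mean $q_k+a(i/n)$, and the other rows are unchanged. Let $\mathcal A(u)=\int_0^ua$, and define $U$ and $\Phi$ by
\[
U(x)+2G(k,k)\mathcal A(U(x))=w_kx,\qquad\Phi(x):=q_kU(x)+\mathcal A(U(x)).
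\]
Since $w_k=1-2\sum_mG(k,m)q_m>0$, we have $2G(k,k)q_k<1$. So $U$ is an increasing bi-Lipschitz bijection of $\RR$.

\begin{theorem}[Diffusive limits]\label{diff}
Let $\tau=\lfloor n^2t\rfloor$ with $t\ge0$. The following limits hold as $n\to\infty$, in the sense of finite dimensional distributions.

\noindent (i) In equilibrium, jointly in $(k,t,x)$,
\[
n^{-1/2}H^k_\tau(v_k\tau+nx)\longrightarrow\sqrt{\chi_k}\;\mathsf W_k\bigl(x-B_k(t)\bigr).
\]
(ii) Jointly with (i), the first $k$-soliton $\gamma_k$ to the right of the origin satisfies
\[
n^{-1}\bigl(\beta^0_{\gamma_k}(\tau)-v_k\tau\bigr)\longrightarrow B_k(t).
\]
(iii) In the perturbed state, jointly in $(t,x)$,
\[
n^{-1}\sum_{\gamma:\,\ell_\gamma=k}\bigl(\one\{\beta^0_\gamma(\tau)<v_k\tau+nx\}-\one\{u_\gamma<0\}\bigr)\longrightarrow\Phi\bigl(x-B_k(t)\bigr).
\]
\end{theorem}

By It\^o's formula, the space derivative $\mathcal Y$ of the limit in (i) or (iii) solves
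\[
d\mathcal Y=\tfrac12d_k\,\partial_x^2\mathcal Y\,dt-\partial_x\mathcal Y\,dB_k .
\]
Up to the sign of $B_k$, this is the equation proposed in \cite{OSS}. In (iii) the mean profile solves the heat equation, but each realization keeps its initial shape.

\begin{proof}
Equilibrium is the case $a=0$, so we treat both states together. For an integer $u$, let $R_m(u)$ be the signed number of points of row $m$ between $0$ and $u$, minus $q_mu$. We keep $q$ in the definition of $M_{y,\tau}$, so that
\[
M_{y,\tau}(\psi)=\sum_m\psi(m)R_m(A_{y,\tau}(m)).
\]
The identities \eqref{sol} are algebraic and remain true in the perturbed state. The existence proof and the first moment bound in Lemma~\ref{records} also remain true, since the means are dominated by a sequence with all moments finite. The perturbation adds at most $Cn|\psi(k)|$ to the centered part of $M_{y,\tau}(\psi)$.

Let $y_z:=\lfloor(\kappa+w_\infty v_k)\tau\rfloor+\lfloor nz\rfloor$. For fixed $z\in\RR$, \eqref{sol} and \eqref{iso} give
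\[
\sup_m\bigl\|A_{y_z,\tau}(m)-w_m(v_k-v_m)\tau\bigr\|_2\le Cn .
\]
Define
\[
B^n:=\frac2{nw_k}\sum_{m\ne k}G(k,m)\,R_m\bigl(\lfloor w_m(v_k-v_m)\tau\rfloor\bigr).
\]
The rows $m\neq k$ are unperturbed and the curves are predictable. So \eqref{iso} gives
\[
\Bigl\|\,2\sum_{m\ne k}G(k,m)R_m(A_{y_z,\tau}(m))-nw_kB^n\Bigr\|_2\le Cn^{1/2}.
\]
For row $k$, the law of large numbers gives $R_k(\lfloor nu\rfloor)/n\to\mathcal A(u)$ in probability, locally uniformly in $u$.

Put $U_z:=A_{y_z,\tau}(k)/n$ and $X_z:=(A_{y_z,\tau}(0)-v_k\tau)/n$. The second line of \eqref{sol} at $m=k$ now reads
\[
U_z=U(X_z-B^n)+o(1)\qquad\text{in probability.}
\]
The variable $U_z$ depends only on the rows above $k$, which are in equilibrium. By Lemma~\ref{records}, $U_z=U_0+zw_k/w_\infty+o(1)$. The variables $U_0$ and $B^n$ are tight. Both $U_z$ and $X_z$ are nondecreasing in $z$, and their approximations are bi-Lipschitz in $z$. So these estimates hold locally uniformly in $z$.

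Let $y(x)$ be the last integer record located at or before $v_k\tau+nx$ at time $\tau$. It follows that $(y(x)-y_0)/n$ is tight. It also follows that, in probability and locally uniformly in $x$,
\begin{equation}\label{label}
n^{-1}A_{y,\tau}(k)=U(x-B^n)+o(1)\qquad\text{for }y=y(x)\text{ and }y=y(x)+1 .
\end{equation}

By Donsker's theorem the variables $B^n$ converge to \eqref{Bk}, jointly in $(k,t)$. The tails of the series are uniformly small in $L^2$. In equilibrium, the processes $n^{-1/2}R_k(\lfloor nw_k\,\cdot\,\rfloor)$ converge locally uniformly in law to $\sqrt{\chi_k}\,\mathsf W_k$. On compact sets they involve $O(n)$ entries of each row, whose contribution to $B^n$ is negligible. So the two limits are independent.

The sum in (iii) lies between the values of $q_kA_{y,\tau}(k)+R_k(A_{y,\tau}(k))$ at $y(x)$ and at $y(x)+1$. So (iii) follows from \eqref{label}.

The soliton $\gamma_k$ is to the left of record $y$ at time $\tau$ exactly when $u_{\gamma_k}<A_{y,\tau}(k)$. Since $u_{\gamma_k}$ does not depend on $n$, \eqref{label} with $U(x)=w_kx$ gives (ii).

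Finally, \eqref{star} with $m=0$ and $\psi=\one_{\{k\}}$ gives $H^k_\tau(A_{y,\tau}(0))=R_k(A_{y,\tau}(k))$. The oscillation of $H^k_\tau$ within a cell has a fixed law with finite fourth moment. Its maximum over $O(n)$ cells is therefore $O(n^{1/4})$ in probability. So we may replace the point $v_k\tau+nx$ by the position of record $y(x)$, and (i) follows from \eqref{label}.
\end{proof}

\section{Appendix}

We prove the two estimates used to move the ends of an interval and to discard boundary terms.

\begin{lemma}[Random windows]\label{window}
Let $(X_y)_{y\in\ZZ}$ be random points with $X_{y+1}\ge X_y+1$, and let $Z$ be a random function. Assume that, for all $p$, $y$ and $n\ge1$,
\[
\|Z(X_{y+n})-Z(X_y)\|_p\le C_p\,b\sqrt n,\qquad\Bigl\|\sup_{[X_y,X_{y+1}]}|Z-Z(X_y)|\Bigr\|_p\le C_p\,b .
\]
Let $\rho$ be any random variable with $\|\rho\|_p\le C_pd$ for all $p$, where $d\ge1$. Then
\[
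\Bigl\|\sup_{|x-X_y|\le\rho}|Z(x)-Z(X_y)|\Bigr\|_p\le C'_p\,b\sqrt d .
\]
\end{lemma}

\begin{proof}
Let $p>2$. By dyadic decomposition, the supremum over $n$ intervals on each side of $X_y$ has $L^p$ norm at most
\[
Cb\sum_{2^i\le2n}(n2^{-i})^{1/p}2^{i/2}\le Cb\sqrt n .
\]
On the event $\rho\le2^id$ it suffices to take $n=\lceil2^id\rceil$. Split according to the least such $i\ge0$, and use the Cauchy--Schwarz and Markov inequalities. The $i$-th term has $L^p$ norm at most $Cb(2^id)^{1/2}2^{-i}$, which is summable.
\end{proof}

\begin{lemma}[Locality]\label{local}
Fix $t$, and consider the cells at time $0$. There is a random variable $K\ge1$ with all moments finite and the following properties.

\noindent (a) The solitons of cell $y$ satisfy $\sum(1+\ell_\gamma)\le K+|y|$.

\noindent (b) Suppose that a soliton crosses another soliton or a slot of size $m$, and that the two lie in cells $y_1\le y_2$. Then
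\[
y_2-y_1\le\tfrac12(K+|y_1|)+tm+1,
\]
where $m=0$ if both are solitons.
\end{lemma}

Thus, if the two points lie on opposite sides of record $0$, both lie within $K+2tm+2$ cells of it. By \eqref{disp}, the displacements of the solitons in cell $y$ are bounded by a polynomial in $K+|y|$. The currents across the $m$-slots of that cell are bounded by a polynomial in $K+|y|+m$. So each term discarded in Proposition~\ref{rep} is bounded by a polynomial in $K+m$, with $K$ computed from $\sN$ or from $\sN^{Y,0}$. After integration against $q(dm)$, its moments are bounded uniformly in $Y$.

\begin{proof}
Descending induction in \eqref{R} gives $A_{y,t}\le A_{y,0}$. So a point to the right of a record stays there.

Let $\lambda_y$ be the largest size of a soliton that passes record $y$ between times $0$ and $t$, or $0$ if there is none. Then $2\lambda_0\le|A_{0,t}(0)|$, so $\lambda_0$ has all moments. We claim that
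\[
A_{y+r,t}(m)\ge A_{y,0}(m)\qquad\text{for integers }r\ge t(\lambda_y\vee m).
\]
We may take $y=0$. Solitons larger than $\lambda_0$ have $\sigma_{r,t}\ge\sigma_{0,t}=0$. For sizes $\ell\le\lambda_0\vee m$ we have $r-\ell t\ge0$. Descending induction then gives $A_{r,t}(\ell)\ge0$ and $\sigma_{r,t}\ge0$ at these sizes, which proves the claim.

Let $K$ be the least positive integer such that, for all $y\in\ZZ$,
\[
(1+t)\Bigl(\lambda_y+\sum_{\gamma\in\text{cell }y}(1+\ell_\gamma)\Bigr)\le\tfrac12(K+|y|).
\]
By Lemma~\ref{records}, the left-hand side has all moments and its law does not depend on $y$. A union bound shows that $K$ has all moments, and (a) holds.

If the inequality in (b) fails, the claim shows that the point in cell $y_1$ is to the left of record $y_2-1$ at times $0$ and $t$. The other point is to the right of that record at both times. So they do not cross.
\end{proof}

\end{document}
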